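# $\mathcal H$-Treewidth Has a Price of Generality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathcal H$-treewidth of a graph is at most its treewidth and at most its vertex-deletion distance to the class $\mathcal H$. Jansen, de Kroon, and Włodarczyk (ESA 2023) conjectured that, for hereditary and union-closed $\mathcal H$, the $\mathcal H$-deletion problem can be solved under this hybrid parameter essentially as fast as under the slower of the two classical ones. We disprove the conjecture, assuming $\mathrm P\neq\mathrm{NP}$. For every $\varepsilon>0$ we give a class for which $\mathcal H$-deletion takes time $8^s n^{O(1)}$ for solution size $s$ and $2^{O(w^{1+\varepsilon})}n^{O(1)}$ for treewidth $w$, yet is NP-hard on graphs of constant $\mathcal H$-treewidth. Unless $\mathrm{FPT}=\mathrm W[1]$, the conjecture fails even for classes defined by finitely many connected forbidden subgraphs.

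Both results rest on a reduction that works for every nontrivial hereditary union-closed class. It also shows that, under ETH, a $2^{O(w)}n^{O(1)}$ algorithm forces the existence of representative families of size $2^{O(k)}$ across all separations of order $k$, in graphs of any treewidth. Finally, we answer another question of the same authors by solving Interval Vertex Deletion in the ETH-optimal time $2^{O(k\log k)}n^{O(1)}$ on graphs of interval-treewidth $k$.

## 1 Introduction

**Background and motivation.** In $\mathcal H$-deletion we seek a smallest set of vertices whose removal puts a given graph in the class $\mathcal H$. The two standard parameters for this problem are the solution size $s$ and the treewidth $w$. Eiben, Ganian, Hamm, and Kwon [9] introduced a parameter below both. The *$\mathcal H$-treewidth* $\mathbf{tw}_{\mathcal H}$ is defined through tree decompositions whose leaves may hold, free of charge, arbitrarily large subgraphs from $\mathcal H$. The $\mathcal H$-elimination distance [4] relaxes treedepth in the same way.

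So far, the smaller parameter has appeared to cost nothing. Jansen, de Kroon, and Włodarczyk [11] gave fixed-parameter algorithms for bipartite, chordal, and interval graphs, and for classes defined by finitely many connected forbidden minors or induced subgraphs. Agrawal et al. [1] treated all hereditary union-closed classes definable in counting monadic second-order logic (CMSO). For these, tractability by solution size implies non-uniform tractability by $\mathcal H$-treewidth. Problems that are easy by solution size and hard at constant $\mathcal H$-treewidth were known for classes that are not union-closed [11], where different components of the input interact.

In [12], Jansen, de Kroon, and Włodarczyk showed that a decomposition of width $O(\mathbf{tw}_{\mathcal H})$ can be found essentially as fast as the problem can be solved by solution size. They deduced optimal algorithms for Odd Cycle Transversal and Vertex Planarization, and proposed that there is never a *price of generality*.

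**Conjecture** ([12]). *If $\mathcal H$ is hereditary and union-closed, and $\mathcal H$-deletion has algorithms with running times $f(s)\,n^{O(1)}$ and $h(w)\,n^{O(1)}$, then it has one with running time $\big(f(O(k))+h(O(k))\big)\,n^{O(1)}$ for $k=\mathbf{tw}_{\mathcal H}(G)$.*

**Our contribution: counterexamples.** We show that the conjecture fails even as a statement about fixed-parameter tractability.

**Theorem 1.**

*(a) For every $\varepsilon>0$ there is a hereditary union-closed class $\mathcal H$ such that $\mathcal H$-deletion is solvable in time $8^s n^{O(1)}$ and in time $2^{O(w^{1+\varepsilon})}n^{O(1)}$, but is NP-hard on graphs of constant $\mathcal H$-elimination distance, and hence of constant $\mathcal H$-treewidth.*

*(b) There is a hereditary union-closed class $\mathcal H$ such that $\mathcal H$-deletion is solvable in time $8^s n^{O(1)}$ and in time $2^{O(w\log w)}n^{O(1)}$, but is $\mathrm W[1]$-hard parameterized by $\mathcal H$-treewidth.*

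The hypothesis of the conjecture puts $\mathcal H$-deletion in NP, so part (a) makes the conjecture equivalent to $\mathrm P=\mathrm{NP}$. It also shows that CMSO-definability cannot be dropped from the theorem of Agrawal et al., nor replaced by tractability with respect to treewidth.

One might hope to save the conjecture by restricting it to the well-behaved classes of [1, 11]. Our second result rules this out.

**Theorem 2.** *For every integer $r\ge3$ there is a class $\mathcal H$, defined by finitely many connected forbidden subgraphs, such that $\mathcal H$-deletion is solvable in time $2^{O(s)}n^{O(1)}$ and in time $2^{O(w^{r+1}\log w)}n^{O(1)}$. Unless $\mathrm{FPT}=\mathrm W[1]$, it is not solvable in time $2^{O(k^{2r-\varepsilon})}n^{O(1)}$ for $k=\mathbf{tw}_{\mathcal H}(G)$ and any $\varepsilon>0$.*

These classes are first-order definable. For finitely many connected forbidden subgraphs a running time of $2^{k^{O(1)}}n^{O(1)}$ is always possible [11], so a gap can only occur in the degree of the polynomial.

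Both theorems have the same cause: a subgraph of large treewidth can pass more information through a small separator than any subgraph of small treewidth. In Theorem 1, a large clique lets a single cut vertex compare arbitrarily many labels. In Theorem 2, a separator of size $k$ gives names to about $k^r$ vertices, and the information is the graph on those vertices. That graph has $O(k^{r+1})$ edges if the treewidth is $O(k)$, but can have about $k^{2r}$ edges otherwise.

**Our contribution: a reduction for all classes.** Lower bounds for deletion problems parameterized by treewidth have been built from gadgets designed for particular classes or families of classes [2, 8, 16, 17, 19]. The framework of Bergougnoux et al. [3] also asks for such gadgets as input. Our *switching lemma* supplies selection gadgets for every nontrivial hereditary union-closed class.

The lemma starts from Yannakakis's simulation of Vertex Cover [14] (see also [13]) and uses the clause gadget of Lokshtanov, Marx, and Saurabh [15]. The additional ingredient is a switch that either deletes a vertex or keeps it with no part of the gadget attached. This lets us control an arbitrary graph from outside without knowing anything else about $\mathcal H$.

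The lemma also explains why the treewidth bounds in Theorem 1 are not single-exponential.

**Theorem 3.** *Assume ETH. Let $\mathcal H$ be nontrivial, hereditary, and union-closed, and suppose that $\mathcal H$-deletion is solvable in time $2^{O(w)}n^{O(1)}$. Then, in every graph and across every separation of order $k$, every family of partial solutions has a representing subfamily of size $2^{O(k)}$.*

In this regime, subgraphs of large treewidth therefore have no advantage of the kind described above. The theorem does not say how to compute the subfamily, and we leave the case $h(w)=2^{O(w)}$ of the conjecture open.

**Our contribution: interval graphs.** The concrete test case proposed in [12] was the class of interval graphs. The known running time was $2^{O(k^c)}n^{O(1)}$ for a large constant $c$ [11, 12]. Here the conjectured bound does hold.

**Theorem 4.** *For the class $\mathcal H$ of interval graphs, $\mathcal H$-deletion is solvable in time $2^{O(k\log k)}n^{O(1)}$, where $k=\mathbf{tw}_{\mathcal H}(G)$.*

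Under ETH this is optimal already for treewidth, by a theorem of Włodarczyk [19].

**Organization.** Section 2 fixes notation and recalls the dynamic programming scheme. Section 3 proves the switching lemma. Theorems 1–4 are proved in Sections 4–7, respectively, and Section 8 lists open problems.

## 2 Preliminaries

**Graphs and graph classes.** Graphs are finite and simple. A class is *hereditary* if it is closed under induced subgraphs, and *union-closed* if it is closed under disjoint union. It is *nontrivial* if it contains $K_1$ and omits some graph. From now on $\mathcal H$ always has these three properties. A set $X$ is a *deletion set* of $G$ if $G-X\in\mathcal H$.

A *block* is a maximal connected subgraph without a cut vertex. The Exponential Time Hypothesis (ETH) gives a $\delta>0$ such that 3-SAT on $N$ variables cannot be solved in time $2^{\delta N}N^{O(1)}$. See [7] for other standard notions.

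**$\mathcal H$-treewidth.** A *tree $\mathcal H$-decomposition* of $G$ is a rooted tree decomposition $(T,\chi)$ together with a set $L\subseteq V(G)$. Each vertex of $L$ must occur in exactly one bag, which is a leaf, and $G[\chi(t)\cap L]\in\mathcal H$ must hold for all $t$. The width is $\max(0,\max_t|\chi(t)\setminus L|-1)$, and $\mathbf{tw}_{\mathcal H}(G)$ is the least possible width. Taking $L=\emptyset$ gives ordinary tree decompositions, for which width $O(w)$ can be achieved in time $2^{O(w)}n^{O(1)}$ [7].

The *$\mathcal H$-elimination distance* is the number of rounds needed to reach $\mathcal H$, if in each round one vertex may be deleted from every component. It is at least $\mathbf{tw}_{\mathcal H}(G)$.

**Theorem 5** ([12]). *Given $G$ and $k$, one can either conclude that $\mathbf{tw}_{\mathcal H}(G)>k$ or find a tree $\mathcal H$-decomposition of width at most $5k+5$ with $O(n)$ nodes. This takes time $8^kn^{O(1)}$ and $O(8^kn)$ calls to an algorithm for $\mathcal H$-deletion on induced subgraphs of $G$ with solution size $2k+2$.*

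**Gluing.** Let $A$ and $C$ be graphs with a common *boundary* $S$, meaning that $S\subseteq V(A)\cap V(C)$ and $A[S]=C[S]$. We write $A\oplus C$ for their union, with $A-S$ and $C-S$ taken to be disjoint. The vertices of $A-S$ are *inner* and those of $C-S$ are *outer*.

**Representing families.** Let $S\subseteq W\subseteq V(G)$, where no vertex of $W\setminus S$ has a neighbor outside $W$. This describes a separation of order $|S|$, and we call the subsets of $W$ *partial solutions*.

Let $\mathcal F$ be a family of partial solutions. A subfamily $\mathcal F'$ *represents* $\mathcal F$ if the following holds: whenever $Y\in\mathcal F$, $X\subseteq V(G)\setminus W$, and $X\cup Y$ is a deletion set, there is $Y'\in\mathcal F'$ with $|Y'|\le|Y|$ such that $X\cup Y'$ is a deletion set.

Write $A_Y=G[W]-Y$, with boundary $S\setminus Y$. Then $G-(X\cup Y)=A_Y\oplus C$, where $C$ depends only on $X$ and $Y\cap S$. We always treat the $2^{|S|}$ values of $Y\cap S$ separately, so that the graphs $A_Y$ under comparison have a common boundary.

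Following [11], a family $\mathcal F$ is *exhaustive* for $W$ if for every minimum deletion set $X$ there is $Y\in\mathcal F$ such that $(X\setminus W)\cup Y$ is a minimum deletion set. The next lemma is the dynamic programming scheme of [11].

**Lemma 6.** *Let $\mathcal H$ be recognizable in polynomial time. Suppose we are given a tree $\mathcal H$-decomposition of $G$ of width at most $k$ with $n^{O(1)}$ nodes, and a number $N\ge2^{k+1}$ such that:*

1. *whenever $|S|\le k+1$, any family $\mathcal F$ can be pruned to a representing subfamily of size at most $N$ in time $(N|\mathcal F|n)^{O(1)}$;*
2. *for every bag meeting $L$, an exhaustive family of size at most $N$ can be found in time $(Nn)^{O(1)}$.*

*Then a minimum deletion set can be found in time $(Nn)^{O(1)}$.*

*Proof.* Suppose $\mathcal F_1,\mathcal F_2$ are exhaustive for $W_1,W_2$. Applying the two replacements in turn shows that $\{(Y_1\setminus W_2)\cup Y_2: Y_1\in\mathcal F_1,\ Y_2\in\mathcal F_2\}$ is exhaustive for $W_1\cup W_2$. Pruning preserves exhaustiveness.

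We compute bottom-up an exhaustive family for the union of the bags in each subtree. At a node $t$ whose bag avoids $L$, start with all subsets of $\chi(t)$. Merge in the families of the children one at a time, pruning with $S=\chi(t)$ after each merge. The family at the root contains a minimum deletion set. ∎

For ordinary tree decompositions only the first condition is needed.

## 3 Simulating selections by deletions

### 3.1 The switching lemma

All our lower bounds pass through the following problem.

> **$\mathcal H$-Selection**
>
> **Input:** A graph $G$ and a list of *choices*. Each choice is a nonempty list of *options*, which are subsets of $V(G)$. All options are pairwise disjoint. Vertices in options are *switches*, and all other vertices are *fixed*.
>
> **Task:** Decide whether one option can be picked from each choice so that the picked options and the fixed vertices induce a graph in $\mathcal H$.

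**Lemma 7** (Switching lemma). *For every $\mathcal H$ there are a constant $\eta$ and a polynomial-time algorithm that turns an instance of $\mathcal H$-Selection into a graph $G'=G\cup\Gamma$ and an integer $s$. The instance is positive if and only if $G'$ has a deletion set of size at most $s$.*

*The graph $\Gamma$ is a disjoint union of graphs $\Gamma_{\mathcal C}$, one per choice $\mathcal C$. Each $\Gamma_{\mathcal C}$ shares with $G$ exactly the switches of $\mathcal C$, and has no edges between them. It has treewidth at most $\eta$, and at most $\eta$ vertices per option and switch of $\mathcal C$.*

*Proof.* We first choose an obstruction to $\mathcal H$ and then build the gadgets from its parts.

**The obstruction.** Let $\beta$ be the least integer such that some graph outside $\mathcal H$ has all blocks of size at most $\beta$. Edgeless graphs belong to $\mathcal H$, so $\beta\ge2$. Call a block *large* if it has exactly $\beta$ vertices. Among the graphs outside $\mathcal H$ with all blocks of size at most $\beta$, choose a graph $F$ with the least number $j$ of large blocks. Then $j\ge1$, and by union-closedness we may take $F$ connected.

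Call a graph *safe* if its blocks have size at most $\beta$ and each of its components has fewer than $j$ large blocks. Call it *light* if its blocks have size less than $\beta$. Safe graphs belong to $\mathcal H$. A safe graph stays safe if we delete vertices, or add a light graph that shares at most one vertex with it.

Root the block–cutvertex tree of $F$ at a large block, and let $B$ be a deepest large block. Let $c$ be the parent of $B$, or any vertex of $B$ if $B$ is the root. Let $D$ be the component of $F-c$ containing $B-c$, and put
$$J=F[V(D)\cup\{c\}],\qquad K=F-V(D).$$
Then $B$ is the only large block of $J$. Fix a vertex $d\in V(B)\setminus\{c\}$, and let $\nu\ge1$ be its degree in $F$. We will use that
$$J-c\text{ and }J-d\text{ are light},\qquad K\text{ and }F-d\text{ are safe}.\tag{1}$$

**The construction.** We first define an auxiliary graph $Q$. For a choice with options $O_1,\dots,O_m$, create a *selector* with nodes $o_1,\dots,o_m$, $a_2,\dots,a_m$, and $b_1,\dots,b_{m-1}$. For each $i$, make a clique of those of $a_i,o_i,b_i$ that exist. Add the edges $b_ia_{i+1}$.

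An independent set in the selector has at most $m$ nodes. One with $m$ nodes contains some $o_i$: otherwise it contains $b_1$, hence $b_2,\dots,b_{m-1}$, and then nothing from the last clique. For each $i$, the set $\{b_1,\dots,b_{i-1},o_i,a_{i+1},\dots,a_m\}$ is independent. Thus a minimum vertex cover has size $2m-2$ and omits some $o_i$, and any prescribed $o_i$ can be the omitted one.

For each switch $z\in O_i$, create a copy $F_z$ of $F$ with $z$ in the role of $d$. Let $N_z$ be the neighborhood of $z$ in $F_z$. Add to $Q$:

- the vertices $y\in N_z$, and a new node $\bar y$ with an edge $y\bar y$ for each of them;
- a new node $g_z$, adjacent to $o_i$ and to all these nodes $\bar y$.

The edges of $F_z$ are not part of $Q$. Call a node of $Q$ *anchored* if it lies in no $N_z$. Every edge of $Q$ has an anchored end.

The graph $\Gamma$ consists of the copies $F_z$ and the following pieces.

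- For every anchored node $u$, a copy $K_u$ of $K$ with $u$ in the role of $c$.
- For every edge $uv$ of $Q$, oriented so that $u$ is anchored, a copy $J_{uv}$ of $J$ with $u$ in the role of $c$ and $v$ in the role of $d$.

Each $F_z$ and each $K_u\cup J_{uv}$ is an induced copy of $F$ in $G'$. A selector has pathwidth at most two, and all pieces belonging to one switch form a graph of constant size attached at a single vertex $o_i$. This gives the bounds on $\Gamma_{\mathcal C}$.

Let $Z$ be the set of switches, let $m_{\mathcal C}$ be the number of options of $\mathcal C$, and put
$$s=\sum_{\mathcal C}(2m_{\mathcal C}-2)+(\nu+1)|Z|.$$

**From a selection to a deletion set.** In each selector, put into $X$ a minimum vertex cover omitting the node $o_i$ of the picked option. This cover contains all the other option nodes. For a switch $z$ in a picked option, add $g_z$ and $N_z$ to $X$. For every other switch $z$, add $z$ and the nodes $\bar y$ with $y\in N_z$. Then $|X|=s$, and $X$ covers every edge of $Q$.

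A surviving switch has lost all its neighbors in $\Gamma$. So $G'-X$ is the disjoint union of the selected subgraph of $G$ and the graph $\Gamma-(X\cup Z)$. The latter arises from a disjoint union of induced subgraphs of the graphs $K_u$ and $F_z-z$ by adding what remains of each $J_{uv}$. Each $J_{uv}$ has lost $u$ or $v$, so by (1) its remainder is light and attached at no more than one vertex. Hence $\Gamma-(X\cup Z)$ is safe, and $G'-X\in\mathcal H$.

**From a deletion set to a selection.** Let $X$ be a deletion set of size at most $s$. Replace each vertex of $X$ in $K_u$ or in $J_{uv}-\{u,v\}$ by $u$. Replace each vertex of $X$ in $F_z-(N_z\cup\{z\})$ by a vertex of $N_z$. The resulting set $X^*$ is no larger than $X$ and agrees with $X$ on $V(G)$. Since $X$ meets every induced copy of $F$, the set $X^*$ covers all edges of $Q$ and meets every set $N_z\cup\{z\}$.

The set $X^*$ has at least $2m_{\mathcal C}-2$ nodes in each selector. It also has at least $\nu+1$ vertices in each set
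$$\{z,g_z\}\cup\{y,\bar y:y\in N_z\}.$$
Indeed, the edges $y\bar y$ require $\nu$ vertices. With only $\nu$, the set $X^*$ avoids $z$ and $g_z$, so it contains every $\bar y$ and no $y$. It then misses $N_z\cup\{z\}$, a contradiction.

These lower bounds concern disjoint sets and sum to $s$. So they are all tight, and $X^*$ contains no fixed vertex. In each choice, pick an option $O_i$ with $o_i\notin X^*$. For $z\in O_i$ we have $g_z\in X^*$, and tightness gives $z\notin X^*$. The selected subgraph is therefore an induced subgraph of $G'-X$, and belongs to $\mathcal H$. ∎

### 3.2 Comparators

**Definition 8.** Let $x_1,\dots,x_a$ and $y_1,\dots,y_b$ be two lists of numbers from $[n]$. A *comparator* for these lists is a graph with pairwise disjoint vertex sets $P,X_1,\dots,X_a,Y_1,\dots,Y_b$. The vertices of $P$ are its *ports*, and those in the other sets are its *switches*. We require the following.

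1. Deleting all switches outside $X_i\cup Y_j$ gives a graph in $\mathcal H$ if and only if $x_i=y_j$.
2. After deleting $P$, every component contains at most one switch, and belongs to $\mathcal H$ once that switch is removed.

Multicolored Clique asks for a clique with one vertex in each of $q$ given classes $V_1,\dots,V_q$ of size $n$. It is $\mathrm W[1]$-hard parameterized by $q$ [7].

**Lemma 9.** *Suppose that comparators with at most $\kappa(n)$ ports can be constructed in time $(n+a+b)^{O(1)}$. Then Multicolored Clique reduces in polynomial time to $\mathcal H$-deletion on a graph of $\mathcal H$-treewidth at most $q^2\kappa(n)+\eta$.*

*Proof.* Identify each class with $[n]$, and assume that any two classes are joined by an edge. For each ordered pair $(i,j)$ with $i\ne j$, take a comparator. Its first list is $1,\dots,n$. Its second list has one entry for each edge between $V_i$ and $V_j$, namely the end of that edge in $V_i$. Let $G$ be the disjoint union of these comparators.

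For each class $V_i$, create a choice with one option per vertex: the union of the sets for that vertex in the first lists of all comparators $(i,j)$. For each pair $\{i,j\}$, create a choice with one option per edge: the union of the sets for that edge in the second lists of $(i,j)$ and $(j,i)$. A selection induces a graph in $\mathcal H$ exactly when the picked edges end in the picked vertices, that is, when they form a clique. Apply Lemma 7.

To bound the width, let $P$ be the set of all ports and $Z$ the set of all switches. Take a tree decomposition of $\Gamma$ of width at most $\eta$, and add $P$ to every bag. For each component $D$ of $G-P$, attach a leaf with bag $P\cup V(D)$ to a node containing the switch of $D$, or to any node if $D$ has none. With $L=V(G)\setminus(P\cup Z)$, this is a tree $\mathcal H$-decomposition of $G'$ of width at most $|P|+\eta$. ∎

## 4 Refuting the conjecture

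### 4.1 The classes

Call a vertex *big* if its degree is at least three. Call a graph *tame* if, in each component, the big vertices are pairwise adjacent.

Let $\mu(t)$ be either $2^t$ or $t^\gamma$ for an integer $\gamma\ge2$. For $t\ge3$, let $\Phi_t$ consist of a clique of size $\mu(t)$ and two cycles of length $t$ that share one common vertex, the *center*, and are otherwise disjoint and non-adjacent. Define
$$\mathcal H_\mu=\{G: G\text{ is tame and contains no induced }\Phi_t\text{ for any }t\ge3\}.$$
This class is nontrivial, hereditary, and union-closed.

A *petal* at a big vertex $v$ is a cycle through $v$ whose other vertices have degree two. Distinct petals at $v$ meet only in $v$.

**Observation 10.** *In a tame graph, the induced copies of $\Phi_t$ with center $v$ are exactly the unions of a clique of size $\mu(t)$ containing $v$ and two petals of length $t$ at $v$.*

Indeed, the clique vertices are big. The cycle vertices other than $v$ are non-adjacent to some of them, so by tameness they have degree two. The converse is immediate. In particular, $\mathcal H_\mu$ is recognizable in polynomial time.

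**Lemma 11.** *$\mathcal H_\mu$-deletion is solvable in time $8^sn^{O(1)}$.*

*Proof.* Suppose first that $G$ is not tame. Choose non-adjacent big vertices $u,v$ at minimum finite distance, and a shortest path $P$ between them. Let $Y$ consist of $u$, $v$, and three neighbors of each, including their neighbors on $P$. We claim that some minimum deletion set meets $Y$.

Let $X$ be a minimum deletion set avoiding $Y$. Then $X$ contains an internal vertex of $P$, so $P$ has length at least three. By the choice of $u$ and $v$, all internal vertices of $P$ have degree two. Put $X'=(X\setminus V(P))\cup\{u\}$, and let $v'$ be the neighbor of $v$ on $P$.

The graph $G-X'$ arises from an induced subgraph of $G-X$, in which $v'$ has degree one, by extending $v'$ into a longer pendant path. This creates no big vertex and no cycle, and it merges no components. So $X'$ is also a minimum deletion set, which proves the claim. We branch on the at most eight vertices of $Y$.

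Now suppose that $G$ is tame. We treat each component separately. Let $Q$ be its clique of big vertices. For $v\in Q$, let $\theta(v)$ be the least $\mu(t)$ such that $v$ has two petals of length $t$, or $\infty$ if there is no such $t$.

By Observation 10, a vertex outside $Q$ lies in a copy of $\Phi_t$ only if it lies on a petal, and then the center of that petal hits all such copies. Hence some minimum deletion set lies within $Q$. Keeping $Q'\subseteq Q$ and deleting $Q\setminus Q'$ is feasible exactly when $\theta(v)>|Q'|$ for all $v\in Q'$. A largest such $Q'$ is found by sorting. ∎

### 4.2 The treewidth algorithm

**Lemma 12.** *Let $\tau=\tau(k)$ be the largest $t$ with $\mu(t)\le k+1$, or $\tau=2$ if there is no such $t\geq 3$. Given a tree decomposition of width $k$, one can solve $\mathcal H_\mu$-deletion in time $2^{O(k\log k+k\tau)}n^{O(1)}$.*

*Proof.* To each $A\in\mathcal H_\mu$ with a boundary $S$ of size at most $k+1$, and no clique of size $k+2$, we assign a *signature* of $O(k\log k+k\tau)$ bits, computable in polynomial time. It has the following property:

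> If $A$ and $A'$ have the same signature, $A\oplus C\in\mathcal H_\mu$, and $A'\oplus C$ has no clique of size $k+2$, then $A'\oplus C\in\mathcal H_\mu$.

We can then prune a family by discarding every $Y$ with $A_Y\notin\mathcal H_\mu$ and keeping a smallest $Y$ per signature. Lemma 6 gives the result.

**Tameness.** The first part of the signature records the partition of $S$ by the components of $A$. For each $v\in S$ it also records:

- the value $\min(3,\deg_A(v))$;
- whether the component of $v$ contains a big inner vertex;
- whether $v$ is adjacent to all big inner vertices of that component.

Together with $C$, this determines the degrees, capped at three, of the vertices of $C$ in the glued graph. It also determines which of them are connected to each other.

Suppose that $x,y$ are non-adjacent big vertices in one component of $A'\oplus C$. If neither is inner, the same holds in $A\oplus C$. So let $x$ be inner. As $A'$ is tame, the component of $A'$ containing $x$ meets $S$. Let $D$ be the corresponding component of $A$.

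If $y$ is not inner, the signature provides a big inner vertex of $D$ that is non-adjacent to $y$. If $y$ is inner, it lies in another component of $A'$, which also meets $S$. We then replace $x$ and $y$ by big inner vertices of the two corresponding components of $A$. Every case contradicts the tameness of $A\oplus C$. Hence $A'\oplus C$ is tame.

**Petals.** A *thread* of $A$ is a path, or a cycle regarded as a path with equal ends, with three properties: it contains an inner vertex, each end is a boundary vertex or a big inner vertex, and all its other vertices are inner vertices of degree two. A thread is *exposed* if one of its ends is a boundary vertex of degree at most two in $A$. There are at most $2|S|$ exposed threads.

Let $U$ consist of $S$ and the ends of the exposed threads, so $|U|\le3|S|$. Number the vertices of $U\setminus S$ arbitrarily. The second part of the signature records:

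- the ends and the length, capped at $\tau+1$, of every exposed thread;
- for each $u\in U$, the size of a largest clique of $A$ containing $u$;
- for each $u\in U$ and $t\le\tau$, the number, capped at two, of threads that are cycles of length $t$ with end $u$.

The whole signature has the claimed length.

Suppose that $A'\oplus C$ contains an induced $\Phi_t$ with center $v$. Then $t\le\tau$. Cut each of its two petals at $v$ and at all boundary vertices. Each resulting segment lies in $C$ or is a thread of $A'$. If a petal contains a boundary vertex other than $v$, then all its threads are exposed, since such a vertex has degree two. Otherwise the petal lies in $C$ or is a single thread with both ends at $v$. The clique lies in $A'$ or in $C$.

If $v$ were an inner vertex outside the set $U$ of $A'$, the whole copy of $\Phi_t$ would lie in $A'\in\mathcal H_\mu$. So $v\in U\cup V(C)$. Use the signature to replace $v$, the threads, and the clique by their counterparts in $A$, keeping everything in $C$. Boundary vertices of degree two keep that degree. We obtain a vertex of $A\oplus C$ that lies in a clique of size $\mu(t)$ and has two distinct petals of length $t$. By Observation 10, this contradicts $A\oplus C\in\mathcal H_\mu$. ∎

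### 4.3 Hardness

*Proof of Theorem 1.* **(a)** Take $\mu(t)=t^\gamma$ with $\gamma=\lceil1/\varepsilon\rceil+1$. Then $\tau(k)=O(k^\varepsilon)$, so Lemmas 11 and 12 give the two algorithms.

We reduce from 3-SAT with at most four occurrences of each variable, which is NP-hard [18]. Number the literal occurrences $3,4,\dots,p$. Let $G$ consist of a clique of size $\mu(p)$, a vertex $v$ of this clique, and two petals of length $t$ at $v$ for every $t\in\{3,\dots,p\}$. On the two petals of length $t$, choose switches $z_t$ and $z'_t$ different from $v$.

For each clause, create a choice with an option $\{z_t\}$ for each occurrence $t$ in the clause. For each variable, create a choice with one option per truth value. This option contains $z'_t$ for all occurrences $t$ of the variable that the value makes false.

Every selection induces a tame graph. By Observation 10, it belongs to $\mathcal H_\mu$ exactly when there is no $t$ for which both $z_t$ and $z'_t$ are kept. This says that every clause has picked a true literal. Hence the instance of $\mathcal H_\mu$-Selection is positive exactly when the formula is satisfiable.

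Apply Lemma 7. Each choice has at most six options and switches in total, so each $\Gamma_{\mathcal C}$ has at most $6\eta$ vertices. Every component of $G'-v$ is a clique, or becomes a disjoint union of paths after deleting the vertices of one $\Gamma_{\mathcal C}$. Cliques and paths belong to $\mathcal H_\mu$. Thus the $\mathcal H_\mu$-elimination distance of $G'$ is at most $6\eta+1$.

**(b)** Take $\mu(t)=2^t$. Then $\tau(k)=O(\log k)$, which gives the two algorithms. By Lemma 9, it remains to construct comparators with one port.

Encode each $x\in[n]$ by $p=\lceil\log_2n\rceil$ bits $x(1),\dots,x(p)$. Take a clique of size $2^{2p+2}=O(n^2)$, and let one of its vertices $v$ be the port. For each entry $x$ of the first list, add petals at $v$ of lengths $2i+1+x(i)$ for $i\in[p]$. For each entry $y$ of the second list, add petals of lengths $2i+2-y(i)$. The switch set of an entry has one vertex other than $v$ from each of its petals.

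If only the switches of entries $x$ and $y$ are kept, then $v$ has two petals of equal length exactly when $x(i)\ne y(i)$ for some $i$. This is the first condition of Definition 8. The second holds because deleting $v$ leaves a clique and paths. ∎

## 5 Finitely many forbidden subgraphs

Fix $r\ge3$. A *marking* of a graph declares some vertices *active* and some vertices *heavy*; a vertex may be both. A marking is *valid* if all vertices in triangles are active and all vertices in copies of $K_4$ are heavy. The *canonical* marking marks nothing else.

Two distinct active vertices are *partners* if they have at least $r$ common heavy neighbors. A *violation* is one of the following.

- **(V1)** Three active vertices with at least $r$ common heavy neighbors.
- **(V2)** Four distinct vertices $p,q,p',q'$ such that $p,q$ are partners, $p',q'$ are partners, and $pp'$ and $qq'$ are edges.

Let $\mathcal H_r$ be the class of graphs whose canonical marking has no violation. Adding marks preserves violations, so a graph is in $\mathcal H_r$ if and only if some valid marking has no violation.

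A violation, together with the cliques that justify its marks, forms a connected subgraph on $O(r)$ vertices. Hence $\mathcal H_r$ is defined by finitely many connected forbidden subgraphs. Branching on them solves $\mathcal H_r$-deletion in time $2^{O(s)}n^{O(1)}$ [5].

**Lemma 13.** *Given a tree decomposition of width $k$, one can solve $\mathcal H_r$-deletion in time $2^{O(k^{r+1}\log k)}n^{O(1)}$.*

*Proof.* We again apply Lemma 6. To prune a family, consider each of the at most $4^{k+1}$ markings of the boundary. Extend it to each $A=A_Y$ by marking the inner vertices canonically. Among the sets $Y$ for which the result is valid and has no violation, keep a smallest one for each value of the following signature.

Let $S$ be the boundary of $A$. Let $U$ consist of $S$ and the active inner vertices with at least $r$ heavy neighbors in $S$. As (V1) does not occur, $|U\setminus S|\le2\binom{|S|}{r}$. Number the vertices of $U\setminus S$ arbitrarily, and record:

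1. the marked graph $A[U]$;
2. for each set of two or three boundary vertices, the number of their common heavy inner neighbors, capped at $r$;
3. the pairs $(p,q)\in S\times S$ for which $A$ has partners $p',q'\notin\{p,q\}$, not both in $S$, with $pp',qq'\in E(A)$;
4. the pairs $(p,q')\in U\times S$ for which some inner neighbor of $p$ is a partner of $q'$ in $A$.

The graph $A[U]$ has $O(k^r)$ vertices and treewidth at most $k$, so it has $O(k^{r+1})$ edges. The signature therefore has $O(k^{r+1}\log k)$ bits.

For correctness, let $A\oplus C\in\mathcal H_r$ and mark this graph canonically. On $A$ this is one of the markings considered above, since every clique containing an inner vertex lies in $A$. Let $A'$ be the graph kept for the signature of $A$, and identify the two sets $U$. The markings of $A'$ and $C$ combine to a valid marking of $A'\oplus C$, because each clique lies in $A'$ or in $C$. We show that a violation in $A'\oplus C$ yields one in $A\oplus C$.

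Consider a violation of type (V1). If none of the three vertices is inner, it carries over by item 2. If one is inner and none is outer, the violation lies in $A'$, which is impossible. If one is inner and one is outer, all their common neighbors are in $S$. The inner vertices among the three then belong to $U$, and the violation carries over by item 1.

Now consider type (V2). Call a pair *deep* if it lies in $A'$ and contains an inner vertex. Deep partners are already partners in $A'$. Partners that are not deep lie in $U\cup V(C)$, and by items 1 and 2 they are also partners in $A\oplus C$. So if both pairs are deep, the violation lies in $A'$, and if neither is deep, it carries over.

By symmetry, we may now assume that $\{p',q'\}$ is deep, $p'$ is inner, and $\{p,q\}$ is not deep. Then $p\in V(A')$. If also $q\in V(A')$, then $p,q\in S$, and item 3 supplies replacements for $p'$ and $q'$ in $A$. If $q$ is outer, then $q'\in S$ and $p\in U$, and item 4 supplies a replacement for $p'$. Either way $A\oplus C$ has a violation, a contradiction. ∎

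**Lemma 14.** *The class $\mathcal H_r$ has comparators with $O((\log n)^{1/(2r)})$ ports that can be constructed in polynomial time.*

*Proof.* Encode numbers by $b_0=\lceil\log_2n\rceil$ bits as before. Let $\kappa$ be the least integer with $\binom{\kappa}{r}^2\ge2b_0$. The ports form an independent set $P_1\cup P_2$, where $P_1$ and $P_2$ are disjoint sets of size $\kappa$. Complete each port to a $K_4$ using three new vertices.

Choose $2b_0$ distinct pairs $(I,J)$, where $I$ is an $r$-subset of $P_1$ and $J$ is an $r$-subset of $P_2$. Call them *cells* and index them by $[b_0]\times\{0,1\}$. An entry $x$ of the first list *uses* the cells $(i,x(i))$. An entry $y$ of the second list uses the cells $(i,1-y(i))$. Two such entries use a common cell exactly when $x\ne y$.

For every entry, create a bipartite graph called its *board*. It has a vertex $v_I$ for each $r$-subset $I$ of $P_1$ or $P_2$, and an edge $v_Iv_J$ for each cell $(I,J)$ that the entry uses. Join $v_I$ to the ports in $I$. Finally, add one switch adjacent to the whole board.

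Keep only the switches of entries $x$ and $y$. The triangles of the resulting graph lie in the added copies of $K_4$, or consist of a kept switch and an edge of its board. So the heavy vertices are exactly those of the added copies of $K_4$. The active board vertices are the ends of board edges in the boards of $x$ and $y$.

Two vertices have $r\ge3$ common heavy neighbors only if they are copies of the same $v_I$. At most two such copies are active, so (V1) does not occur. A violation of type (V2) occurs exactly when the two boards have an edge for the same cell, that is, when $x\ne y$.

After deleting the ports, each component is a triangle or a board with its switch. Triangles and bipartite graphs belong to $\mathcal H_r$. ∎

*Proof of Theorem 2.* The two algorithms for $\mathcal H_r$ were given above. By Lemmas 9 and 14, Multicolored Clique reduces in polynomial time to instances of $\mathcal H_r$-treewidth $O(q^2(\log n)^{1/(2r)})$. An algorithm with parameter dependence $2^{O(k^{2r-\varepsilon})}$, where we may assume $\varepsilon<1$, would solve these instances in time
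$$2^{O\left(q^{4r}(\log n)^{1-\varepsilon/(2r)}\right)}\cdot(qn)^{O(1)}.$$
The first factor is polynomial in $n$ when $(\log n)^{\varepsilon/(2r)}\ge q^{4r}$. Otherwise it is bounded by a computable function of $q$. This would give $\mathrm{FPT}=\mathrm W[1]$. ∎

## 6 The single-exponential regime

A *ladder* of order $k$ and length $M$ consists of graphs $A_1,\dots,A_M$ and $C_1,\dots,C_M$ with a common boundary of size at most $k$, such that
$$A_i\oplus C_i\in\mathcal H\ \text{ for all }i,\qquad A_i\oplus C_j\notin\mathcal H\ \text{ for all }i<j.$$
We place no restriction on the size or treewidth of these graphs. Triangular submatrices of this kind are a known measure of the size of representative sets; see for example [10]. The next proof uses the technique of repeating layers until they stabilize from [15].

**Lemma 15.** *Assume ETH with constant $\delta$. If $\mathcal H$-deletion is solvable in time $2^{\alpha w}n^{O(1)}$, then every ladder of order $k$ has length at most $2^{\alpha k/\delta+1}$.*

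*Proof.* Fix a ladder of order $k$ and length $M=2^a$ with $a\ge1$, and treat it as a constant. It suffices to show $a\le\alpha k/\delta$, since a ladder can be shortened to a power of two while keeping more than half its length.

Take a 3-CNF formula with $N$ variables and $m$ clauses. After padding, split the variables into $p=\lceil N/a\rceil$ groups of size $a$. Identify the assignments of each group with $[M]$. Put $\Lambda=pMm$. The fixed vertices of our selection instance are disjoint copies $S_{g,\ell}$ of the boundary graph, for $g\in[p]$ and $0\le\ell\le\Lambda$.

Assign the clauses cyclically to the *layers* $\ell=1,\dots,\Lambda$. In each layer, create one choice for the at most three groups that meet its clause. This choice has an option for each joint assignment satisfying the clause. For every other group, create a choice with an option for each assignment.

An option in layer $\ell$ that assigns $i$ to group $g$ contains two private vertex sets for that group. One is a copy of the non-boundary vertices of $C_i$, attached to $S_{g,\ell-1}$. The other is a copy of the non-boundary vertices of $A_i$, attached to $S_{g,\ell}$.

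A selection defines values $i(g,\ell)$. It induces the disjoint union of the graphs $A_{i(g,\ell)}\oplus C_{i(g,\ell+1)}$ for $1\le\ell<\Lambda$, together with graphs $C_{i(g,1)}$ and $A_{i(g,\Lambda)}$, which belong to $\mathcal H$. A satisfying assignment, used in every layer, therefore gives a graph in $\mathcal H$.

Conversely, suppose a selection gives a graph in $\mathcal H$. Then $i(g,\ell)\ge i(g,\ell+1)$ for all $g$ and $\ell$, so the values change fewer than $pM$ times in total. Some $m$ consecutive layers thus use the same assignment, and it satisfies all clauses.

Apply Lemma 7. Each $\Gamma_{\mathcal C}$ has constant size, and its neighbors in $G'$ lie in the sets $S_{g,\ell-1}$ and $S_{g,\ell}$ of at most three groups. Sweep through the choices layer by layer, holding one copy of the boundary per group. To process a choice, add $\Gamma_{\mathcal C}$ and the next copies for its groups, then drop $\Gamma_{\mathcal C}$ and the old copies. This gives a path decomposition of $G'$ of width $pk+O(1)$.

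Since $G'$ has polynomial size, we can decide the formula in time $2^{\alpha kN/a}N^{O(1)}$. By ETH, $\alpha k/a\ge\delta$. ∎

*Proof of Theorem 3.* Let $\mathcal F$ be a family of partial solutions across a separation $(W,S)$ with $|S|=k$. For each value of $Y\cap S$, scan the corresponding members $Y$ in order of non-decreasing size. Keep $Y$ if some $X\subseteq V(G)\setminus W$ extends $Y$ to a deletion set but extends none of the members kept earlier in this scan.

The kept sets represent $\mathcal F$. Within one scan, the graphs $A_Y$ and the graphs $C$ given by the witnesses $X$ form a ladder of order $k$. By Lemma 15, at most $2^k\cdot2^{O(k)}$ sets are kept. ∎

## 7 Interval graphs

In this section $\mathcal H$ is the class of interval graphs. We do not try to describe all interval models of one side of a separation. We freeze one model and replace that side by a small graph that enforces it.

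**Lemma 16.** *Let $A$ and $C$ have a common boundary $S$, and let $A\oplus C$ be an interval graph. There is an interval graph $R$ with boundary $S$ and at most $9|S|+1$ vertices such that:*

1. *$A\oplus R$ is an interval graph;*
2. *for every $A'$, if $A'\oplus R$ is an interval graph, then so is $A'\oplus C$.*

*Proof.* All models below use closed intervals of positive length with pairwise distinct endpoints. Fix a model of $A\oplus C$. The intervals of a component $D$ of $C-S$ cover a segment $I_D$. These segments are pairwise disjoint and avoid the intervals of $A-S$.

Let $e_1<\dots<e_p$ be the endpoints of boundary intervals that lie in $I_D$. They cut $I_D$ into $p+1$ open cells. For $0\le i\le p$, let $N_i\subseteq S$ be the set of vertices whose intervals contain the $i$-th cell. Each $N_i$ is a clique, and $N_{i-1}$ and $N_i$ differ in exactly one vertex.

To obtain $R$, replace each $D$ by an induced path $x_0y_1x_1\cdots y_px_p$. Join $x_i$ to $N_i$, and join $y_i$ to $N_{i-1}\cup N_i$. Among the components with $p=0$, keep only one vertex $x_0$ for each distinct set $N_0$. There are at most $2|S|+1$ such sets. The paths with $p\ge1$ have at most $6|S|$ vertices in total, since there are $2|S|$ boundary endpoints. This gives the size bound.

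For the first property, place each $x_i$ inside its cell. Let $y_i$ run from inside $x_{i-1}$ to inside $x_i$, avoiding the other intervals $y_j$. This gives a model of $A\oplus R$, so $R$ is an interval graph as well.

For the second property, take a model of $A'\oplus R$ and consider the path of a component $D$. As $\{x_i\}\cup N_i$ is a clique, its intervals share a point $\xi_i$, which we choose not to be an endpoint. The boundary intervals containing $\xi_i$ are exactly those of $N_i$. Since the path is induced, the sequence $\xi_0,\dots,\xi_p$ is monotone.

Let $I'_D$ be the segment spanned by these points, slightly widened. It is covered by the intervals of the path. So it avoids the intervals of $A'-S$ and the segments of all other paths.

A boundary interval meeting $I'_D$ belongs to a neighbor of the path, and therefore contains some $\xi_j$. If it has an endpoint between $\xi_{i-1}$ and $\xi_i$, it thus contains exactly one of these two points. It follows that there is exactly one boundary endpoint $e'_i$ between them. The points $e'_i$ cut $I'_D$ into cells covered by $N_0,\dots,N_p$, in this order or in reverse.

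Take a monotone bijection $I_D\to I'_D$ sending each $e_i$ to $e'_i$. It carries the intervals of $D$ to intervals with the same adjacencies to one another and to $S$. Components with $p=0$ that share a vertex $x_0$ are placed in disjoint parts of its segment. Removing the paths now leaves a model of $A'\oplus C$. ∎

*Proof of Theorem 4.* Cao [6] solves Interval Vertex Deletion in time $8^sn^{O(1)}$. Using Theorem 5, we find a tree $\mathcal H$-decomposition of width $k'=O(k)$ in time $2^{O(k)}n^{O(1)}$. We verify the two conditions of Lemma 6 with $N=2^{O(k\log k)}$.

For a set $S'$ of at most $k'+1$ vertices, let $\mathcal R(S')$ be the family of interval graphs that have boundary graph $G[S']$ and at most $9|S'|+1$ vertices. By listing orders of endpoints, we can enumerate it in time $2^{O(k\log k)}$.

**Pruning.** For each value of $S'=S\setminus Y$ and each $R\in\mathcal R(S')$, keep a smallest $Y$ for which $A_Y\oplus R$ is an interval graph. By Lemma 16, the kept sets represent the family.

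**Leaves.** For a leaf $t$, let $B=\chi(t)\cap L$ and $S=\chi(t)\setminus L$. A minimum deletion set $X$ has at most $k'+1$ vertices in $B$, because $(X\setminus B)\cup S$ is also a deletion set.

For each $S'\subseteq S$ and $R\in\mathcal R(S')$, we look for a smallest $Y\subseteq B$, of size at most $k'+1$, such that $(G[B\cup S']-Y)\oplus R$ is an interval graph. To find it, take $G[B\cup S']\oplus R$ and replace every vertex of $R$, including those of $S'$, by a clique of $k'+2$ twins. Run Cao's algorithm with solution size $k'+1$.

A deletion set of this size leaves at least one twin of each vertex. Interval graphs are closed under adding adjacent twins, so a minimum one deletes no twin at all. Hence the algorithm returns the required $Y$ whenever it exists. By Lemma 16, the resulting sets $Y\cup(S\setminus S')$ form an exhaustive family for $\chi(t)$. ∎

## 8 Conclusion

Fast algorithms for solution size and for treewidth do not combine into a fast algorithm for $\mathcal H$-treewidth. In general they do not even give polynomial time at constant width, and for finitely many forbidden subgraphs they do not give the conjectured running time. Since good decompositions can be found efficiently [12], the obstacle lies in solving the problem on the decomposition.

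Several restricted forms of the conjecture remain open. The most interesting is the case $h(w)=2^{O(w)}$. Under ETH, Theorem 3 shows that dynamic programming tables of size $2^{O(k)}$ then always exist. A counterexample would have to make these tables hard to compute.

It is also open whether the conjecture holds for all union-closed minor-closed classes, or for classes with a single connected forbidden induced subgraph. Finally, the two exponents in Theorem 2 differ by a factor approaching two. Can this ratio be made arbitrarily large with finitely many forbidden subgraphs?
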